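# Precession and frequencies of planetary orbits for Schwarzschild and Reissner–Nordström anti-de Sitter black holes in five and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planetary orbits of neutral particles around Schwarzschild and Reissner–Nordström anti-de Sitter black holes are classified for every dimension $D\ge5$, every mass, and every charge up to extremality. The precession angle is proved to increase strictly with the energy and to decrease strictly with the angular momentum and the black hole charge. The radial and azimuthal frequencies are proved to determine the orbit uniquely, and their exact range is found. In particular, the isofrequency pairs known in four dimensions never occur. Both the monotonicity in the energy and the uniqueness fail for small four-dimensional Schwarzschild anti-de Sitter black holes.

**Contents.** 1 Introduction · 2 Schwarzschild and Reissner–Nordström anti-de Sitter black holes in $D$ dimensions · 3 The bound timelike structure for neutral particles · 4 Final remarks

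## 1 Introduction

Static black holes in more than four dimensions go back to Tangherlini [1], and their charged anti-de Sitter (AdS) versions are standard backgrounds in holography [2]. The negative cosmological constant gives them stable bound orbits, which describe long-lived states of the dual field theory [3, 4].

Exact geodesics in higher dimensions were obtained in Refs. [5, 6]. González, Olivares, Vásquez and Villanueva [7] integrated the timelike geodesics of the five-dimensional Schwarzschild–AdS and Reissner–Nordström–AdS (RNAdS) black holes and expressed the precession angle through Weierstrass functions. Their plots, for two sets of parameters, show it passing from negative to positive values as the energy grows. Closed forms have since been given for rotating five-dimensional black holes, including charged particles and three-charge backgrounds [8–10].

These formulas give the frequencies of each orbit, but they leave open whether the precession is monotonic and whether different orbits can share the same frequencies. In the four-dimensional Schwarzschild spacetime such isofrequency pairs exist, as Barack and Sago found [11]. They also occur for Kerr [12] and Schwarzschild–de Sitter [13] black holes. Monotonicity of the apsidal angle has been studied rigorously for Newtonian power laws [14, 15], and nondegeneracy conditions for four-dimensional black holes in Refs. [16–18].

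Here both questions are settled for all RNAdS black holes with $D\ge5$. We prove that the behaviour plotted in Ref. [7] is part of a general monotonicity law, and we find exactly when an orbit without precession exists. Our main result is that the map from energy and angular momentum to the two frequencies is a diffeomorphism onto an explicit region. To our knowledge these statements are new even for the uncharged five-dimensional black hole. The proofs use convexity, so they also apply in the dimensions where the orbits are not elliptic.

Section 2 collects the properties of the lapse function that we need. Section 3 treats the circular and planetary orbits and then examines $D=5$ and $D=4$. Section 4 discusses the results.

## 2 Schwarzschild and Reissner–Nordström anti-de Sitter black holes in $D$ dimensions

The metric is [2]

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{D-2}^2,\qquad f=1-\frac{m}{x^{k}}+\frac{q^2}{x^{2k}}+\frac{x}{\ell^2},\tag{1}$$

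where $x=r^2$, $k=(D-3)/2$ and $m>0$. **A prime always denotes $d/dx$.** Except in Sec. 3.4 we take $D\ge5$, that is, $k\ge1$. We assume that $f$ has a positive zero, and call the largest one $x_+$. The uncharged and extremal cases are included.

Put $z=x^{-k}$. At the horizon $1-mz+q^2z^2<0$, so $4q^2<m^2$. The function

$$x^{2k+1}f'=x^{2k+1}/\ell^2+kmx^k-2kq^2$$

is strictly increasing and is nonnegative at $x_+$. Hence $f'>0$ for $x>x_+$.

The photon sphere is determined by

$$g\equiv f-xf'=1-(k+1)mz+(2k+1)q^2z^2 .\tag{2}$$

At $z_*=2/[(2k+1)m]$ this equals $(4q^2/m^2-1)/(2k+1)<0$. So $g$ has a smallest positive zero $z_\gamma<z_*$, corresponding to some $x_\gamma$, and $g>0$ for $x>x_\gamma$.

Since $(f/x)'=-g/x^2$ and $f/x\to\ell^{-2}$ at infinity, $f$ is positive on $[x_\gamma,\infty)$. Thus $x_\gamma>x_+$. Also $g\le0$ on $[x_+,x_\gamma]$, because $g$ is convex in $z$ and nonpositive at both ends.

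It is convenient to measure the charge by $\zeta=2(2k+1)q^2z/m$. From $4q^2<m^2$ and $z_\gamma<z_*$,

$$0\le\zeta\le\tfrac12(2k+1)mz<1\qquad(x\ge x_\gamma).\tag{3}$$

In this region, therefore,

$$f''=-\frac{kmz}{x^2}\,(k+1-\zeta)<0 .\tag{4}$$

The binomial series in $\zeta/(k+1)$ gives

$$(-f'')^{-1/3}=\sum_{j\ge0}c_j\,x^{(k+2)/3-jk},\qquad c_j\ge0 .$$

For $k\ge1$ the first exponent is at least $1$ and all the others are at most $0$. Every term is then convex, and so

$$(-f'')^{-1/3}\ \text{ is convex on }[x_\gamma,\infty).\tag{5}$$

## 3 The bound timelike structure for neutral particles

By spherical symmetry each geodesic lies in a plane, with azimuthal angle $\psi$. Let $E>0$ and $L>0$ be the energy and angular momentum per unit mass, and put $\xi=x+L^2$. With a dot for the proper time derivative,

$$\dot t=\frac Ef,\qquad \dot\psi=\frac Lx,\qquad \dot x^2=4P(x),\tag{6}$$

where

$$P=E^2x-\xi f=x\,(E^2-V^2),\qquad V^2=f\left(1+\frac{L^2}{x}\right).\tag{7}$$

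Orbits that differ by a rotation or a time translation are identified.

### 3.1 Circular orbits

The derivative $(V^2)'=f'-L^2g/x^2$ is positive on $(x_+,x_\gamma]$, so circular orbits require $x>x_\gamma$. Their constants of motion are

$$L_c^2(x)=\frac{x^2f'}{g},\qquad E_c^2(x)=\frac{f^2}{g},\qquad\text{with }\ \xi=\frac{xf}{g}.\tag{8}$$

We first establish two signs used throughout: if $L=L_c(x_0)$ for some $x_0>x_\gamma$, then

$$P'''(x)<0,\qquad P''''(x)>0\qquad\text{for all }x\ge x_0 .\tag{9}$$

By Eqs. (1)–(3),

$$xf'>kmz\left(1-\frac{\zeta}{2k+1}\right),\qquad g=1-mz\left(k+1-\frac\zeta2\right)\le(1-\zeta)\left(1-\frac{\zeta}{2k+1}\right).$$

Hence $L_c^2(x)>km\,x^{1-k}/(1-\zeta)$. The right side does not increase with $x$, so $(1-\zeta)L^2>kmxz$ for all $x\ge x_0$. Using Eq. (3) again,

$$(2k-1)\,x\zeta<2k\,(1-\zeta)L^2 .\tag{10}$$

Direct differentiation gives

$$P'''=-\frac{kmz}{x^3}\Big\{x\big[k^2-1-(2k-1)\zeta\big]+(k+1)(k+2-2\zeta)L^2\Big\},\tag{11}$$

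$$P''''=\frac{k(k+1)mz}{x^4}\Big\{x\big[(k-1)(k+2)-2(2k-1)\zeta\big]+\big[(k+2)(k+3)-2(2k+3)\zeta\big]L^2\Big\}.\tag{12}$$

By Eq. (10) and $k\ge1$, the two braces exceed $[k(k+1)+2(1-\zeta)]L^2$ and $[k(k+1)+6(1-\zeta)]L^2$, respectively. This proves Eq. (9).

Now define

$$W=gf'+\tfrac12xff''.\tag{13}$$

Using $g'=-xf''$ we find

$$(L_c^2)'=\frac{2xW}{g^2},\qquad W'=\tfrac12\,(3gf''+xff''')=-\frac g2\,P'''\Big|_{L=L_c(x)}>0 .\tag{14}$$

Since $W(x_\gamma)<0$ and $W\to\ell^{-2}$ at infinity, $W$ has exactly one zero beyond $x_\gamma$. This is the last stable circular orbit (LSCO). The function $L_c$ falls from infinity to $L_{\rm LSCO}$ and then rises to infinity.

For $L\le L_{\rm LSCO}$ the potential is increasing. For $L>L_{\rm LSCO}$ it has one maximum at $x_U$ and one minimum at $x_S>x_U$, with energies $E_U$ and $E_S$. The planetary orbits, which oscillate between two simple turning points outside the horizon, thus correspond one to one to the points of

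$$\mathcal B=\{(E,L):\ L>L_{\rm LSCO},\ \ E_S(L)<E<E_U(L)\}.\tag{15}$$

### 3.2 Planetary orbits

Let $x_1<x_2$ be the squared periastron and apastron distances, so that $x_U<x_1<x_S<x_2$. We write $u[a_0,\dots,a_j]$ for divided differences. Recall that such a difference equals $u^{(j)}/j!$ at some intermediate point. Factor

$$P=wS,\qquad w=(x-x_1)(x_2-x),\qquad S=-P[x_1,x_2,x].$$

Then $S'=-P[x_1,x_2,x,x]$ and $S''=-2P[x_1,x_2,x,x,x]$. Equation (9), with $x_0=x_U$, gives

$$S>0,\qquad S'>0,\qquad S''<0\qquad\text{on }[x_1,x_2].\tag{16}$$

Hence $\rho\equiv S^{-3/2}$ satisfies $\rho'<0$ and $\rho''>0$.

Put $x=x_1+(x_2-x_1)\sin^2(\chi/2)$. The angle and the coordinate time between successive periastra are

$$\Phi=L\int_{x_1}^{x_2}\frac{dx}{x\sqrt P}=L\int_0^\pi\frac{d\chi}{x\sqrt S},\qquad T=E\int_{x_1}^{x_2}\frac{dx}{f\sqrt P}=E\int_0^\pi\frac{d\chi}{f\sqrt S}.\tag{17}$$

The precession angle is $\Theta=\Phi-2\pi$. The frequencies are $\Omega_r=2\pi/T$ and $\Omega_\psi=\Phi/T$, so they carry the same information as $(\Phi,T)$.

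When the orbit shrinks to a stable circular one, $S\to-P''/2=W/g$. Thus $\Phi$ and $T$ tend to

$$\Phi_S=\pi\sqrt{f'/W},\qquad T_S=\pi/\sqrt W,\tag{18}$$

evaluated at $x_S$. Since $f'$ decreases and $W$ increases, $\Phi_S$ decreases strictly from $\infty$ to $\pi$ as $L$ runs from $L_{\rm LSCO}$ to $\infty$.

In the opposite limit $E\to E_U$, the function $P$ acquires a double zero at $x_U$. Fatou's lemma then gives $\Phi\to\infty$.

#### 3.2.1 Derivatives of the periods

As in Sommerfeld's classical treatment of action integrals, we pass to a contour around $[x_1,x_2]$. The branch is chosen so that $\oint hP^{-1/2}dx=2\int_{x_1}^{x_2}hP^{-1/2}dx$ for $h$ analytic near the segment. The contour can be kept fixed under small changes of the parameters. So $\Phi$ and $T$ are real-analytic, and we may differentiate under the integral. With

$$\langle h\rangle\equiv-\frac12\oint\frac{h\,dx}{P^{3/2}},$$

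we have, for fixed $h$,

$$\delta\!\int_{x_1}^{x_2}\frac{h\,dx}{\sqrt P}=\tfrac12\langle h\,\delta P\rangle,\qquad \int_{x_1}^{x_2}\frac{h\,dx}{\sqrt P}=-\langle hP\rangle .$$

Since $\partial_EP=2Ex$ and $\partial_LP=-2Lf$, it follows that

$$\partial_E\Phi=-\partial_LT=EL\langle1\rangle,\qquad \partial_L\Phi=-\langle E^2-f\rangle,\qquad \partial_ET=\langle\xi\rangle .\tag{19}$$

In the same way,

$$\partial_m\Phi=\frac L2\langle\xi x^{-k-1}\rangle,\qquad \partial_{q^2}\Phi=-\frac L2\langle\xi x^{-2k-1}\rangle .\tag{20}$$

The bracket has a useful real form. Any function can be written as $u=\bar u-w\,u[x_1,x_2,x]$, where $\bar u$ is its chord, the affine function agreeing with $u$ at $x_1$ and $x_2$. Expanding the contour to infinity shows that $\oint\bar u\,w^{-3/2}dx=0$. Therefore

$$\langle h\rangle=\mathcal A[h\rho],\qquad \mathcal A[u]\equiv\int_0^\pi u[x_1,x_2,x]\,d\chi=\int_0^\pi\frac{\bar u-u}{w}\,d\chi .\tag{21}$$

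Three properties are immediate:

- **(a)** $\mathcal A[u]>0$ if $u$ is strictly convex, and $\mathcal A[u]<0$ if $u$ is strictly concave.
- **(b)** If $u\ge v$, with equality at $x_1$ and $x_2$, then $\mathcal A[u]\le\mathcal A[v]$.
- **(c)** $\mathcal A[wu]=-\int_0^\pi u\,d\chi$.

#### 3.2.2 The precession angle

If $h$ is positive, nonincreasing and convex, then $(h\rho)''=h''\rho+2h'\rho'+h\rho''>0$. By (a), $\langle h\rangle>0$.

This applies to $1$, $\xi x^{-k-1}$ and $\xi x^{-2k-1}$. It also applies to $E^2-f$, because $E^2\ge V^2>f$, $f'>0$ and $f''<0$ on the orbit. Equations (19) and (20), together with the limits found above, give the first result.

**Result 1.** *For every black hole (1) with $D\ge5$, and on every planetary orbit,*

$$\partial_E\Theta>0,\qquad\partial_L\Theta<0,\qquad\partial_m\Theta>0,\qquad\partial_{q^2}\Theta<0 .\tag{22}$$

*At fixed $L$, the precession takes each value in $(\Phi_S(L)-2\pi,\infty)$ exactly once, and no other value. In particular $\Theta>-\pi$, and this bound is sharp for each black hole.*

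#### 3.2.3 The Jacobian of the frequency map

By Eq. (19),

$$J\equiv\frac{\partial(\Phi,T)}{\partial(E,L)}=\langle\xi\rangle\langle E^2-f\rangle-E^2L^2\langle1\rangle^2 .\tag{23}$$

We now prove that $J<0$ on all of $\mathcal B$. The polynomial

$$K(s)=s^2\langle\xi\rangle-2sEL\langle1\rangle+\langle E^2-f\rangle$$

has discriminant $-4J$, and $K(0)>0$. It is therefore enough to find one real $s$ with $K(s)<0$.

Since $E^2-f=(P+E^2L^2)/\xi$, we have

$$K(s)=\mathcal A\!\left[\frac{(s\xi-EL)^2}{\xi\,S^{3/2}}\right]-\int_0^\pi\frac{d\chi}{\xi\sqrt S}.\tag{24}$$

By (b), the right side can only grow if $S$ is replaced by a larger function with the same end values. We will bound $S$ in this way by a ratio of two affine functions, for which a suitable $s$ can be written down.

*The upper bound for $S$.* Write $f=\bar f+w\sigma$, where $\sigma=-f[x_1,x_2,x]$ is positive by Eq. (4). Taking the second divided difference of $wS/\xi=E^2-E^2L^2/\xi-f$ gives

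$$S=C-\xi\sigma,\qquad C=\frac{E^2L^2}{\xi_1\xi_2}.\tag{25}$$

Here and below, a subscript $i=1,2$ denotes the value at $x_i$.

Let $p$ be the affine function with $p_i=1/\sigma_i$. It is positive on $[x_1,x_2]$, and we claim that $\sigma\ge1/p$ there. The function

$$H=w\,(\sigma-1/p)=f-\bar f-w/p$$

vanishes together with $H'$ at both ends, and

$$H''=f''+\frac{2p_1p_2}{p^3}.$$

So $H''<0$ exactly where $(-f'')^{-1/3}<(2p_1p_2)^{-1/3}p$. The left side is convex by Eq. (5) and the right side is affine. This set is therefore an interval, possibly empty.

On each remaining piece of $[x_1,x_2]$, the function $H$ is convex and has a double zero at an end, so $H\ge0$ there. On the interval itself $H$ is concave with nonnegative end values, so again $H\ge0$. This proves the claim, and hence

$$S\le S_0\equiv\frac np,\qquad n\equiv Cp-\xi,\tag{26}$$

with equality at both ends.

The affine function $n$ is positive on $[x_1,x_2]$, because $S>0$. By Eqs. (16) and (25),

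$$0<S_1<S_2<C .\tag{27}$$

In particular $S_0$ is not constant, so $n$ and $p$ form a basis of the affine functions.

*The choice of $s$.* Let $p_*$ be the value of $p$ at $\xi=0$. It is nonzero, since otherwise $p\propto\xi$ and $S_0$ would be constant. Put $c=-EL/(Cp_*)$. The affine function $cn$ equals $-EL$ at $\xi=0$, so there is a real $s$ with

$$s\xi-EL=c\,n .$$

For this $s$, Eqs. (24) and (26) and properties (b) and (c) give

$$K(s)\le\mathcal A\!\left[\frac{c^2n^2+wS_0}{\xi\,S_0^{3/2}}\right]=\mathcal A\!\left[\frac{c^2np+w}{\xi}\sqrt{\frac pn}\,\right].\tag{28}$$

At $\xi=0$ the quadratic $c^2np+w$ equals $E^2L^2/C-\xi_1\xi_2=0$. It is thus divisible by $\xi$, and

$$c^2np+w=\xi\,(an-bp)$$

for some constants $a$ and $b$. Evaluating at $x_i$, where $\xi_i/p_i=C-S_i$, gives $aS_i-b=c^2S_i/(C-S_i)$. By Eq. (27), the solution is

$$a=\frac{c^2\,C}{(C-S_1)(C-S_2)}>0,\qquad b=\frac{c^2S_1S_2}{(C-S_1)(C-S_2)}>0 .$$

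Equation (28) now reads

$$K(s)\le a\,\mathcal A\big[n^{1/2}p^{1/2}\big]-b\,\mathcal A\big[n^{-1/2}p^{3/2}\big].\tag{29}$$

For affine $n$ and $p$,

$$(n^\alpha p^{1-\alpha})''=\alpha(\alpha-1)\,(n'p-np')^2\,n^{\alpha-2}p^{-1-\alpha},$$

and here $n'p-np'$ is a nonzero constant. So $n^{1/2}p^{1/2}$ is strictly concave and $n^{-1/2}p^{3/2}$ is strictly convex. By (a), $K(s)<0$. We conclude that

$$J<0\quad\text{on all of }\mathcal B .\tag{30}$$

#### 3.2.4 Uniqueness and range of the frequencies

Equation (30) is a local statement. To make it global we follow the level curves of $\Phi$.

Fix $\varphi>\pi$, and let $L_\varphi$ be the unique solution of $\Phi_S(L)=\varphi$. By Result 1, the whole level set $\Phi=\varphi$ is a single analytic graph $E=E_\varphi(L)$ over $L>L_\varphi$. Along it,

$$\frac{dT}{dL}=\partial_LT-\partial_ET\,\frac{\partial_L\Phi}{\partial_E\Phi}=\frac{J}{\partial_E\Phi}<0 .\tag{31}$$

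Two different orbits with the same $\Phi$ therefore have different $T$. It remains to find the limits of $T$ at the two ends of the graph.

*The limit $L\to L_\varphi$.* For any $E'$ between $E_S(L_\varphi)$ and $E_U(L_\varphi)$ we have $\Phi(E',L_\varphi)>\varphi$. By continuity, $E_S(L)<E_\varphi(L)<E'$ for $L$ slightly above $L_\varphi$. The orbit thus tends to the circular one, and $T$ tends to the value in Eq. (18). We call this value $T_S(\varphi)$.

*The limit $L\to\infty$.* Put $y=1/x$, $y_\gamma=1/x_\gamma$, $\eta=E^2/L^2$ and

$$F(y)=yf=\ell^{-2}+y-my^{k+1}+q^2y^{2k+1}.$$

Then $dF/dy=g$ and $d^2F/dy^2=x^3f''$. So $F$ is increasing and strictly concave on $[0,y_\gamma]$, with slope $1$ at $0$ and slope $0$ at $y_\gamma$. Equation (17) becomes

$$\Phi=\int\frac{dy}{\sqrt R},\qquad T=\sqrt\eta\int\frac{dy}{F\sqrt R},\qquad R=\eta y-(y+L^{-2})F,$$

with the integrals taken between the turning points.

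Let $L\to\infty$ with $\eta\to F(y_0)$, where $0<y_0<y_\gamma$. Then $R$ converges in $C^2[0,y_\gamma]$ to $y\,[F(y_0)-F(y)]$. This limit has simple zeros at $0$ and $y_0$ and is positive between them. Since $R(0)<0$, for large $L$ there is a planetary orbit whose turning points tend to $0$ and $y_0$. The second divided differences of $R$ converge uniformly, so $\Phi$ and $T$ tend to

$$\Phi_N=\int_0^\pi\frac{d\chi}{\sqrt{F[y,y_0]}},\qquad T_N=\int_0^\pi\frac{\sqrt{F(y_0)}\;d\chi}{F(y)\sqrt{F[y,y_0]}},\qquad y=y_0\sin^2\frac\chi2 .\tag{32}$$

These are the angle and the time for a light ray that leaves the AdS boundary, turns at $r=y_0^{-1/2}$, and returns.

By strict concavity of $F$, the angle $\Phi_N$ increases strictly with $y_0$. It tends to $\pi$ as $y_0\to0$ and, by Fatou's lemma, to $\infty$ as $y_0\to y_\gamma$. So exactly one $y_0$ has $\Phi_N=\varphi$. We call the corresponding time $T_N(\varphi)$.

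Take any $0<y_-<y_0<y_+<y_\gamma$. For large $L$, the orbit with $\eta=F(y_-)$ has $\Phi<\varphi$ and the orbit with $\eta=F(y_+)$ has $\Phi>\varphi$. Result 1 then forces $E_\varphi(L)^2/L^2\to F(y_0)$, and hence $T\to T_N(\varphi)$. Together with Eqs. (30) and (31), this proves the main result.

**Result 2.** *For every black hole (1) with $D\ge5$, the map $(E,L)\mapsto(\Phi,T)$ is a real-analytic diffeomorphism from $\mathcal B$ onto*

$$\{(\Phi,T):\ \Phi>\pi,\ \ T_N(\Phi)<T<T_S(\Phi)\}.\tag{33}$$

*Consequently, two planetary orbits with the same frequencies $(\Omega_r,\Omega_\psi)$ coincide.*

#### 3.2.5 Closed orbits

A planetary orbit closes exactly when $\nu=\Phi/2\pi$ is rational. Labelling black hole orbits by this number is the idea behind the taxonomy of Levin and Perez-Giz [19]. Results 1 and 2 give the complete list for the present spacetimes:

- A rational $\nu$ occurs if and only if $\nu>1/2$.
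- For each such $\nu$ there is exactly one orbit for each $L>L_{2\pi\nu}$, and none for $L\le L_{2\pi\nu}$.
- Along this family the energy increases strictly with $L$, while the radial period decreases strictly from $T_S(2\pi\nu)$ to $T_N(2\pi\nu)$.

### 3.3 Five-dimensional black holes

In the notation of Ref. [7] we have $k=1$, $m=4M^2$ and $q^2=Q^4$. Equation (13) becomes

$$\ell^2x^5W=x^5-12M^2x^4+6Q^4x^3+\ell^2(Q^4-16M^4)x^2+12\ell^2M^2Q^4x-3\ell^2Q^8 .$$

As a check, $4W/g$ is the squared epicycle frequency found there.

The threshold for orbits without precession is $\Phi_S=2\pi$, that is, $4W=f'$. Explicitly,

$$3x^5-48M^2x^4+(24Q^4-4M^2\ell^2)x^3+\ell^2(6Q^4-64M^4)x^2+48\ell^2M^2Q^4x-12\ell^2Q^8=0 .\tag{34}$$

Since $4W-f'$ increases from a negative value to $3/\ell^2$, this equation has exactly one root $\hat x>x_\gamma$, and $L_{2\pi}=L_c(\hat x)$.

For $L_{\rm LSCO}<L\le L_{2\pi}$, every planetary orbit has positive precession. For $L>L_{2\pi}$ there is exactly one energy $E_0$ without precession, with $\Theta<0$ below it and $\Theta>0$ above it. The pattern plotted in Ref. [7] therefore occurs precisely for $L>L_{2\pi}$.

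Equation (22) also gives $\partial E_0/\partial(Q^4)>0$. The increase of $E_0$ with the charge, observed there in an example, thus holds in general.

### 3.4 Four-dimensional Schwarzschild anti-de Sitter black hole

We finally show that the restriction $D\ge5$ is needed. Take $k=1/2$, $m=2M$ and $q=0$. The identities (8), (12), (19), (21) and (23) remain valid.

As an orbit shrinks to a stable circular one, $\langle h\rangle\to\frac\pi2(h\rho)''$, where now $S=-P''/2$, $S'=-P'''/6$ and $S''=-P''''/12$ at the circular radius. Equation (8) gives $E^2-f=\xi f'$ and $E^2L^2=\xi^2f'$ there. Hence

$$\partial_E\Phi\to\frac\pi2EL\rho'',\qquad J\to-\frac{\pi^2}{4}\Big[4f'\rho'^2+f''\rho\,(\xi\rho''+2\rho')\Big].\tag{35}$$

*Failure of monotonicity.* Fix $\ell$ and $x$, and let $M\to0$. Then $L^2\to x^2/\ell^2$, $S\to\ell^{-2}$ and $S'=O(M)$. From Eq. (12),

$$\rho''=\frac{15M\ell^5}{64\,x^{7/2}}\left(\frac{7x}{\ell^2}-1\right)+O(M^2).$$

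So for any fixed $r<\ell/\sqrt7$ and small enough $M$, nearly circular orbits of radius $r$ have $\partial_E\Theta<0$.

*Failure of uniqueness.* Now set $M=1$ and let $\ell\to\infty$. Then

$$\xi=\frac{r^2(r-2)}{r-3},\qquad\frac{\rho'}{\rho}=\frac{3(r-8)}{4r^2(r-6)},\qquad\frac{\rho''}{\rho}=\frac{15}{4r^4(r-6)^2},$$

and the limit of $J$ in Eq. (35) is

$$\frac{9\pi^2\rho^2}{32}\,\frac{4r^2-39r+86}{r^7(r-3)(r-6)^2}.\tag{36}$$

The quadratic is the one found by Warburton, Barack and Sago [12, Eq. (13)], which gives an independent check of Eq. (23). It is negative at $r=25/4$ and positive at $r=7$.

For large finite $\ell$, the circular orbits with $25/4\le r\le7$ remain stable and these two signs persist. Thus $J$ takes both signs on a connected open strip of nearly circular orbits. A continuous injective map from a connected open planar set to the plane has constant local degree. The frequency map is therefore not injective when $M/\ell$ is small.

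## 4 Final remarks

For every Schwarzschild–AdS and RNAdS black hole with $D\ge5$, the precession is strictly monotonic in the energy, the angular momentum, the mass and the squared charge, and the two frequencies label the planetary orbits uniquely. At a given precession, the radial period lies strictly between that of a light ray and that of a slightly perturbed circular orbit. Each intermediate value occurs exactly once. The dimension enters only through Eqs. (5) and (9).

The radial action $I=2\int_{r_1}^{r_2}\sqrt{E^2-V^2}\,dr/f$, with $r_i=\sqrt{x_i}$, obeys $dI=T\,dE-\Phi\,dL$. Since $T>0$, the actions $(I/2\pi,L)$ are good coordinates on $\mathcal B$. Equation (30) is then Kolmogorov's nondegeneracy condition for the planar motion, and $\partial_L\Phi<0$ is the isoenergetic condition. Both hold on every planetary torus, with no exceptional curves.

We have not treated charged particles or rotating black holes, for which the closed forms of Refs. [8–10] would be a natural starting point. We also leave open whether isofrequency pairs disappear for sufficiently large four-dimensional AdS black holes.

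## References

1. F. R. Tangherlini, Nuovo Cim. **27**, 636 (1963).
2. A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D **60**, 064018 (1999).
3. D. Berenstein, Z. Li and J. Simón, arXiv:2009.04500.
4. M. Dodelson and A. Zhiboedov, JHEP **12** (2022) 163, arXiv:2204.09749.
5. E. Hackmann, V. Kagramanova, J. Kunz and C. Lämmerzahl, Phys. Rev. D **78**, 124018 (2008).
6. S. Grunau, H. Neumann and S. Reimers, arXiv:1711.02933.
7. P. A. González, M. Olivares, Y. Vásquez and J. R. Villanueva, arXiv:2308.01498.
8. Ö. Sarıoğlu and E. Yılmaz, arXiv:2610.26242.
9. Ö. Sarıoğlu and E. Yılmaz, arXiv:2612.09869.
10. *Geodesics of the three-charge rotating AdS black hole in five dimensions in closed form*, arXiv:2612.30563.
11. L. Barack and N. Sago, Phys. Rev. D **83**, 084023 (2011).
12. N. Warburton, L. Barack and N. Sago, Phys. Rev. D **87**, 084012 (2013), arXiv:1301.3918.
13. D. Kunst, V. Perlick and C. Lämmerzahl, arXiv:1505.05728.
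14. R. Castelli, arXiv:1509.08662.
15. D. Rojas, arXiv:1710.08133.
16. J. Xue, arXiv:2012.03046.
17. P. Rioseco and O. Sarbach, arXiv:2302.12849.
18. A. Boscaggin, W. Dambrosio and G. Feltrin, arXiv:2310.02615.
19. J. Levin and G. Perez-Giz, arXiv:0802.0459.
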